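\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\Mo}{\mathcal M^{\circ}}
\newcommand{\Mone}[1]{\overline{\mathcal M}^{(1)}_{1}(#1,d)}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\pP}{\mathfrak P}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tP}{\widetilde P}
\newcommand{\tS}{\widetilde S}
\newcommand{\Pmain}{\widetilde P^{\mathrm{main}}}
\newcommand{\Pgst}{\widetilde P^{\mathrm{gst}}}
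\newcommand{\R}{\mathrm R}
\newcommand{\w}{\mathbf w}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Nred}{N_1^{\mathrm{red}}}
\newcommand{\Ncusp}{N_1^{\mathrm{cusp}}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Reduced and cuspidal invariants via virtual pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Battistella, Carocci and Manolache that the reduced and the cuspidal genus $1$ invariants of the quintic threefold agree. The equation of the quintic defines a morphism with a perfect obstruction theory between two moduli spaces of sections. Virtual pullback along it turns the comparison into the divisibility of $g(x)-g(y)$ by $x-y$, for an explicit polynomial $g$.
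\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In genus $0$ the virtual class of the space of maps to a quintic threefold is an Euler class on the space of maps to $\PP^4$. In genus $1$ this fails, because $h^0(C,f^*\OO(5))$ jumps. Battistella, Carocci and Manolache \cite{BCM} proved that an Euler class formula holds again, numerically, once elliptic tails are traded for cusps. This paper gives a direct proof of their theorem.

\subsection{Reduced invariants}
Fix $d\geq1$ and a smooth quintic $X\subseteq\PP^4$. Let $\Mo$ be the stack of degree $d$ maps from smooth genus $1$ curves to $\PP^4$. Vakil and Zinger \cite{VZ} resolve the singularities of its closure in $\oM_1(\PP^4,d)$. Write $\tM$ for their resolution, $\tilde\pi$ for its universal curve and $\tilde f$ for its universal map. The sheaf $\tilde\pi_*\tilde f^*\OO(5)$ is locally free of rank $5d=\dim\tM$, and one sets
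\[
\Nred(X,d):=\deg\left(c_{5d}(\tilde\pi_*\tilde f^*\OO(5))\cap[\tM]\right).
\]

\subsection{Cuspidal invariants}
Following Smyth \cite{Smy}, Viscardi \cite{Vis} constructed a proper stack $\Mone X$ of \emph{$1$-stable maps}; see Definition~\ref{def:stable}. The usual obstruction theory $\R\pi_*f^*T_X$, relative to the stack of curves, gives it a virtual class of dimension $0$, and one sets
\[
\Ncusp(X,d):=\deg\vir{\Mone X}.
\]

\begin{mainthm}[\cite{BCM}]
For every smooth quintic threefold $X\subseteq\PP^4$ and every $d\geq1$,
\[
\Nred(X,d)=\Ncusp(X,d).
\]
\end{mainthm}

\subsection{The idea of the proof}
Let $X=V(\w)$. A point of $P=\Mone{\PP^4}$ is a curve $C$ with a line bundle $L$ and five sections $u=(u_0,\ldots,u_4)$. The inclusion of $\Mone X$ in $P$ has no compatible perfect obstruction theory, so we do not use it. We use instead the morphism
\[
\w\colon P\longrightarrow S_5=\{(C,L,v):v\in H^0(C,L^{\otimes5})\},\qquad u\longmapsto\w(u).
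\]
Since $X$ is smooth, the map $\w\colon\mathbb A^5\setminus0\to\mathbb A^1$ is smooth. Hence the morphism above does have a perfect obstruction theory, and $\vir{\Mone X}$ is the virtual pullback of the zero section.

After one blow-up of the Picard stack, $S_5$ is a union of two vector bundles: $V_5$, of rank $5d$, and $H_5$, of rank $5d+1$ on the exceptional divisor. The class of the zero section is then
\[
c_{5d}(V_5)\cap\big([S_5]-[H_5]\big).
\]
We pull back $[S_5]$ by functoriality and $[H_5]$ by the excess intersection formula. The result is the reduced invariant plus a boundary term that is divisible by $c_{5d+1}(H_5)$. This term vanishes: a contracted genus $1$ curve carries at least two rational tails, and the tails move in a space of dimension at most $5d$.

\subsection{Relation to earlier work}
The proof in \cite{BCM}, the only previous one we know, adapts Chang and Li's proof \cite{CL2} of the Li--Zinger formula \cite{LZ}. It extends the theory of $p$-fields and cosection localised classes \cite{CL1} to cuspidal curves, and constructs a morphism contracting elliptic tails to cusps. It then performs an iterated blow-up, splits the intrinsic normal cone, compactifies the boundary cones and bounds their support. None of these steps occurs here; the Vakil--Zinger blow-up enters only through the definition of $\Nred$. We use neither the Li--Zinger formula nor any result of \cite{BCM}.

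The $p$-field method is developed further in \cite{LO,LLO}, and in an abstract setting in \cite{OT}. Coates and Manolache \cite{CM} split the virtual class of Kontsevich's space without $p$-fields. They work with the inclusion into the space of maps to $\PP^r$, and repair its obstruction theory by blowing up an ambient space and a deformation space. The surjection of obstruction bundles in Lemma~\ref{lem:H} appears in their work.

Several of our ingredients are borrowed. Moduli of sections over the Picard stack are used as in \cite{CL1}. Lemma~\ref{lem:ideal} is a form of the local equations of Hu and Li \cite{HL1}; compare \cite[\S5]{BCM}. The dimension count in Lemma~\ref{lem:vanishing} is the one that ends the proofs in \cite{CL2} and \cite{BCM}. Blowing up a Fitting ideal to obtain a birationally invariant Euler class is due to Hu and Li \cite{HL2}, and is carried out on the Picard stack in \cite{CMMP}. Lemma~\ref{lem:S} is a case of the residual intersection formula \cite[Chapter~9]{Ful}. What we have not found elsewhere is the use of the virtual pullback $\w^!$, and the closed formula of Proposition~\ref{prop:formula} that it yields.

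\subsection{Outline of the paper}
In \S\ref{sec:maps} we prove two lemmas about the locus where $H^1$ does not vanish. In \S\ref{sec:sections} we construct $\w^!$. In \S\ref{sec:blowup} we blow up and identify the contribution of the main component. The computation that proves the theorem is in \S\ref{sec:proof}.

\subsection{Notations and conventions}
\begin{itemize}[leftmargin=*]
\item The ground field $\kk$ is algebraically closed of characteristic $0$. Chow groups are those of \cite{Kr}, with rational coefficients. We omit pullbacks of bundles and pushforwards along closed immersions, and identify a vector bundle with its total space.
\item Unless it is called rational, a \emph{curve} is connected, reduced and projective, of arithmetic genus $1$, with at worst nodes and cusps.
\item $\MM$ is the stack of curves, and $\Pic$ is the stack of curves with a line bundle of degree $d$. Both are smooth and irreducible of dimension $0$, with smooth curves dense, and $\Pic\to\MM$ is smooth. The universal curve is $\pi\colon\cC\to\Pic$ and the universal line bundle is $\cL$.
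\item $P=\Mone{\PP^4}$ and $M=\Mone X$. The index $l$ is always $1$ or $5$.
\end{itemize}

\section{Cuspidal maps -- equations and boundary}\label{sec:maps}

\subsection{The Smyth--Viscardi spaces}
\begin{dfn}\label{def:stable}
A map $f$ from a curve $C$ with distinct smooth markings is \emph{$1$-stable} if it has no infinitesimal automorphisms and, for every connected genus $1$ subcurve $E$ contracted by $f$, the number of markings on $E$ plus the number of points of $E\cap\overline{C\setminus E}$ is at least $2$.
\end{dfn}

This condition is open, and $1$-stable maps of given degree to a projective variety form a proper Deligne--Mumford stack \cite[Theorem~3.6]{Vis}. When the target is a point and there are $k\geq2$ markings, this is Smyth's stack $\oM_{1,k}(1)$ \cite{Smy}.

A curve $C$ consists of its minimal genus $1$ subcurve $Z$, called the \emph{core}, and disjoint nodal rational trees, each attached to $Z$ at one node. Moreover $\omega_Z\cong\OO_Z$ \cite[Lemmas~3.1 and~3.3]{Smy}. For a globally generated line bundle $L$ it follows that
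\[
H^1(C,L)=H^1(Z,L|_Z)=H^0(Z,L^{-1}|_Z)^\vee.
\]
So $H^1(C,f^*\OO(1))\neq0$ exactly when $f$ contracts the core.

\subsection{Local equations}
We need to know that the cohomology of $\cL$ and that of $\cL^{\otimes5}$ jump along the same substack, with the same scheme structure.

\begin{lem}\label{lem:ideal}
Let $(C,L)\in\Pic(\kk)$ with $L$ globally generated. Near this point, the sheaves $\R^1\pi_*\cL$ and $\R^1\pi_*\cL^{\otimes5}$ are locally cyclic and have the same annihilator.
\end{lem}

\begin{proof}
We may work over the completed local ring $R$ of a smooth chart, which is regular. A general section of $L$ vanishes at $d$ distinct smooth points of $C$. Extend these points to sections $\sigma_1,\ldots,\sigma_d$ of $\pi$, and put $\Sigma=\sum\sigma_i$. Then $\cA=\cL(-\Sigma)$ is trivial on $C$.

Since $h^0(\OO_C)=h^1(\OO_C)=1$, we can write $\R\pi_*\cA^{\otimes l}\simeq[R\xrightarrow{t_l}R]$. For a proper ideal $\mathfrak a\subset R$, we have $t_l\in\mathfrak a$ if and only if the trivialisation of $\cA^{\otimes l}|_C$ lifts over $R/\mathfrak a$. When $R/\mathfrak a$ is Artinian, the group of line bundles on $\cC_{R/\mathfrak a}$ that are trivial on $C$ is an iterated extension of $\kk$-vector spaces, so it has no $5$-torsion. For such $\mathfrak a$, therefore, $t_1\in\mathfrak a$ if and only if $t_5\in\mathfrak a$. By Krull's intersection theorem $(t_1)=(t_5)$. Call this ideal $(t)$.

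The module $\R^1\pi_*\cL^{\otimes l}$ is a quotient of $\R^1\pi_*\cA^{\otimes l}=R/(t)$. So it is of the form $R/I_l$, and it can be computed over $R/(t)$, where $\cL\cong\OO(\Sigma)$. There it is the cokernel of
\[
\pi_*\OO_{l\Sigma}(l\Sigma)\longrightarrow\R^1\pi_*\OO,
\]
which is Serre dual to the restriction map $\pi_*\omega_\pi\to\pi_*(\omega_\pi|_{l\Sigma})$. Let $\eta$ generate $\pi_*\omega_\pi$ over $R$, and expand it along $\sigma_i$ as $\eta_i\,\mathrm dz$ with $\eta_i\in R[[z]]$. Then $I_l$ is generated by $t$ and the first $l$ coefficients of each $\eta_i$.

Choose $0\neq r\in R$ vanishing on the locus of singular fibres. The form $\eta$ has no zero on a smooth fibre, so $\eta_i$ divides a power of $r$. The ring $R[[z]]$ is factorial, and prime elements of $R$ stay prime in it. Hence $\eta_i$ is a unit times some $\zeta_i\in R$. We conclude that $I_l=(t,\zeta_1,\ldots,\zeta_d)$ for both values of $l$.
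\end{proof}

Fix an open substack $\pP\subseteq\Pic$ of finite type that contains the images of $P$ and of $\oM_1(\PP^4,d)$, on which the conclusion of Lemma~\ref{lem:ideal} holds, and on which $\omega_\pi\otimes\cL^{\otimes3}$ is $\pi$-ample. The last condition makes the stabilisers affine. Let $\cI$ be the common annihilator and $\fZ=V(\cI)\subsetneq\pP$. Locally on $\pP$, and compatibly with every base change,
\begin{equation}\label{eq:local}
\R\pi_*\cL^{\otimes l}\simeq\big[\OO^{\oplus(ld+1)}\xrightarrow{\ \varphi_l\ }\OO\big],\qquad\operatorname{im}\varphi_l=\cI.
\end{equation}
Over $\fZ$ the map $\varphi_l$ vanishes. Therefore
\[
H_l:=\pi_*(\cL^{\otimes l}|_{\cC_\fZ}),\qquad Q_l:=\R^1\pi_*(\cL^{\otimes l}|_{\cC_\fZ})
\]
are vector bundles on $\fZ$, of ranks $ld+1$ and $1$, whose formation commutes with base change.

\subsection{The boundary}
The points of $P^{\mathrm{gst}}:=P\times_\pP\fZ$ are the $1$-stable maps that contract the core.

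\begin{lem}\label{lem:vanishing}
For every $\alpha\in A_*(P^{\mathrm{gst}})$ we have $c_{5d+1}(H_5)\cap\alpha=0$.
\end{lem}

\begin{proof}
For a partition $\mu=(d_1,\ldots,d_k)$ of $d$ into $k\geq2$ positive parts, put
\[
W_\mu=\oM_{0,1}(\PP^4,d_1)\times_{\PP^4}\cdots\times_{\PP^4}\oM_{0,1}(\PP^4,d_k).
\]
The evaluation maps are flat by homogeneity, so
\[
\dim W_\mu=\sum_i(5d_i+2)-4(k-1)=5d+4-2k\leq5d.
\]
Attaching the $k$ rational curves to a contracted $1$-stable curve defines a proper morphism
\[
\gamma_\mu\colon\oM_{1,k}(1)\times W_\mu\longrightarrow P^{\mathrm{gst}}.
\]
These morphisms are jointly surjective. Indeed, let $f$ contract the core, and let $E$ be the maximal connected contracted subcurve containing the core. The rest of the curve consists of $k$ rational trees of positive degree, each meeting $E$ in one node, and $k\geq2$ by $1$-stability. Hence $\alpha$ is a sum of classes pushed forward along the $\gamma_\mu$.

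A section of $f^*\OO(5)$ on a glued curve is constant on the contracted part. It is thus the same as a collection of sections on the $k$ rational curves that agree at the marked points. So $\gamma_\mu^*H_5$ is pulled back from $W_\mu$, and its Chern classes of degree greater than $\dim W_\mu$ vanish. The projection formula finishes the proof.
\end{proof}

\section{The quintic equation as a morphism of moduli spaces}\label{sec:sections}

\subsection{Virtual pullback}
Let $h\colon Y\to Y'$ be a representable morphism of finite type stacks with affine stabilisers. Suppose it has a perfect obstruction theory, which we write in dual form $\mathbb T_h\to\mathbb E$. Then there is a virtual pullback $h^!\colon A_*(Y')\to A_*(Y)$, and likewise for every base change of $h$ \cite{Man}. It has the following properties.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} It commutes with projective pushforward and flat pullback \cite[Theorem~4.1]{Man}, and hence with Chern classes.
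\item\label{V2} For a compatible triple of obstruction theories, $(h'\circ h)^!=h^!\circ h'^!$ \cite[Theorem~4.8]{Man}.
\item\label{V3} Suppose that $h$ is a local complete intersection morphism of constant relative dimension and that $Y'$ is pure-dimensional. Then $F=\operatorname{coker}(\mathcal H^1(\mathbb T_h)\to\mathcal H^1(\mathbb E))$ is locally free of rank $\operatorname{rk}\mathbb T_h-\operatorname{rk}\mathbb E$, and
\[
h^![Y']=c_{\mathrm{top}}(F)\cap[Y].
\]
\end{enumerate}
Property \ref{V3} is the excess intersection formula. To see it, note that the cone of $\mathbb E^\vee\to\mathbb L_h$ has perfect amplitude $[-2,0]$ and cohomology only in degree $-2$. So it is $F^\vee[2]$ with $F$ locally free. The normal cone of $h$ is then the kernel of a surjection from the vector bundle stack $\mathfrak E$ of $\mathbb E$ onto $F$, and its class is $c_{\mathrm{top}}(F)\cap[\mathfrak E]$.

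\subsection{Moduli of sections}
Let $\pi$ be a flat projective family of Gorenstein curves with total space $\cC$, and let $\cY\to\cY'$ be a smooth morphism of quasi-projective $\cC$-schemes. Consider the induced morphism $h\colon\Sec(\cY)\to\Sec(\cY')$ between the stacks of sections. The universal section $u$ gives a map $u^*\Omega_{\cY/\cY'}\to\pi^*\mathbb L_h$. The functor $\pi^*$ has the left adjoint $\R\pi_*(-\otimes\omega_\pi)[1]$, and the adjoint map is a perfect obstruction theory
\begin{equation}\label{eq:pot}
\mathbb T_h\longrightarrow\R\pi_*u^*T_{\cY/\cY'}.
\end{equation}
This is the standard obstruction theory of \cite[\S6]{BF} and \cite[Proposition~2.5]{CL1}, applied over the base $\Sec(\cY')$ to the pullback of $\cY$ along the universal section of $\cY'$.

The construction commutes with base change. It also takes a tower $\cY\to\cY'\to\cY''$ to a compatible triple: the universal sections give a morphism between the two transitivity triangles of cotangent complexes, and one applies the same adjunction. Compare \cite[Appendix~A]{CJW}.

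\subsection{From sections to the quintic threefold}
Let
\[
s_l\colon S_l:=\Sec(\cL^{\otimes l})\longrightarrow\pP,
\]
with obstruction theory $\R\pi_*\cL^{\otimes l}$. The stack $P$ is open in $\Sec(\cL^{\oplus5})$, the fivefold fibre power of $S_1$ over $\pP$.

Because $X$ is smooth, the partial derivatives of $\w$ have no common zero on $\PP^4$. So $\w\colon\cL^{\oplus5}\setminus0\to\cL^{\otimes5}$ is a smooth morphism over $\cC$. Its relative tangent bundle is pulled back from the vector bundle
\[
K=\ker\big(\mathrm d\w\colon\OO_{\PP^4}(1)^{\oplus5}\twoheadrightarrow\OO_{\PP^4}(5)\big).
\]
By \eqref{eq:pot}, the induced morphism $\w\colon P\to S_5$ has the perfect obstruction theory $\R\pi_*f^*K$. It fits into a cartesian square
\begin{center}
\begin{tikzcd}
M\ar[r,hook]\ar[d]\ar[dr,phantom,"\Box"] & P\ar[d,"\w"]\\
\pP\ar[r,hook,"0"'] & S_5.
\end{tikzcd}
\end{center}

\begin{prop}\label{prop:w}
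\emph{(1)} $\vir M=\w^!\,0_*[\pP]$ in $A_0(P)$.

\emph{(2)} $\w^!\circ s_5^!$ is the restriction to $P$ of $(s_1^!)^5$. The same holds after any base change of $\pP$.
\end{prop}

\begin{proof}
(1) By \ref{V1}, the right-hand side is the class defined by the obstruction theory $\R\pi_*f^*K$ of $M$ over $\pP$. It remains to change the base from $\pP$ to $\MM$, as in \cite[Lemma~2.8]{CL1}. The morphism $\pP\to\MM$ is smooth with tangent complex $\R\pi_*\OO[1]$. The Euler sequence $0\to\OO_X\to K|_X\to T_X\to0$ is the transitivity triangle of the map $X\to B\mathbb G_{\mathrm m}$ given by $\OO(1)$. As above, it yields a morphism of triangles
\begin{center}
\begin{tikzcd}
\mathbb T_{\pP/\MM}[-1]\ar[r]\ar[d,"\cong"] & \mathbb T_{M/\pP}\ar[r]\ar[d] & \mathbb T_{M/\MM}\ar[d]\\
\R\pi_*\OO\ar[r] & \R\pi_*f^*K\ar[r] & \R\pi_*f^*T_X.
\end{tikzcd}
\end{center}
The lower right arrow induces a smooth surjection of vector bundle stacks, under which the preimage of the cone $\mathfrak C_{M/\MM}$ is $\mathfrak C_{M/\pP}$. So the two obstruction theories give the same class.

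(2) Apply \ref{V2} to the towers
\[
\cL^{\oplus5}\setminus0\to\cL^{\otimes5}\to\cC\qquad\text{and}\qquad\cL^{\oplus5}\to\cL^{\oplus4}\to\cdots\to\cL\to\cC.
\]
Both operations equal the virtual pullback along $P\to\pP$ for the obstruction theory $\R\pi_*\cL^{\oplus5}$.
\end{proof}

\section{Blow-up and the main component}\label{sec:blowup}

\subsection{Blowing up the Picard stack}
Let $\fB\to\pP$ be the blow-up along $\fZ$, with exceptional divisor $\fD$. We only use that $\fB$ is integral and that $\fD$ is Cartier; we need no smoothness, and $\fD$ may be reducible or non-reduced. Let $\tS_l$ and $\tP$ be the base changes of $S_l$ and $P$ to $\fB$. Then $\tP$ is a proper Deligne--Mumford stack. From now on $H_l$ and $Q_l$ are regarded as bundles on $\fD$, and we set
\[
q_l=c_1(Q_l),\qquad\delta=c_1(\OO_\fB(\fD)).
\]

\begin{lem}\label{lem:linear}
The sheaf $V_l=\pi_*\cL^{\otimes l}$ on $\fB$ is a vector bundle of rank $ld$, and its total space is a closed substack of $\tS_l$. Moreover:
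\begin{enumerate}
\item its formation commutes with every base change $T\to\fB$ such that $T$ is integral and does not map into $\fD$;
\item there is an exact sequence $0\to V_l|_\fD\to H_l\to Q_l(-\fD)\to0$;
\item $s_l^![\fB]=[\tS_l]=[V_l]+[H_l]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a local equation of $\fD$. On $\fB$, the map $\varphi_l$ in \eqref{eq:local} has image $(e)$. So $\varphi_l=ea$ for a surjective linear form $a$, and $V_l=\ker a$. The equality $\ker\varphi_l=\ker a$ persists on any $T$ where $e$ is a non-zero-divisor, which gives (1). The sequence in (2) is the base change sequence for $\fD\subset\fB$, whose last term is $\mathcal Tor_1^{\OO_\fB}(Q_l,\OO_\fD)=Q_l(-\fD)$.

Locally $\tS_l$ is the Cartier divisor $\{ea=0\}$ in $\fB\times\mathbb A^{ld+1}$. It is the sum of $V_l=\{a=0\}$ and $H_l=\{e=0\}$. In particular $\tS_l\to\fB$ is a local complete intersection morphism of the expected relative dimension $ld$, and (3) follows from \ref{V3} with $F=0$.
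\end{proof}

Inside the fivefold fibre power of $\tS_1$, put
\[
\Pmain=\tP\cap V_1^{\oplus5},\qquad\Pgst=\tP\cap H_1^{\oplus5}=\tP\times_\fB\fD.
\]
These are closed in $\tP$, and open in the vector bundles $V_1^{\oplus5}$ and $H_1^{\oplus5}$ respectively.

\subsection{Contribution of the main component}
We use the following description of the Vakil--Zinger space.

\begin{thm}[{\cite[Theorem~1.1]{VZ}, \cite[Theorem~2.18]{HL1}}]\label{thm:VZ}
The stack $\tM$ is a smooth proper Deligne--Mumford stack containing $\Mo$ as a dense open substack. Locally on it, $\R^1\tilde\pi_*\tilde f^*\OO(1)\cong\OO/(\xi)$ for a single function $\xi$.
\end{thm}

In the notation of \cite{HL1}, $\xi$ is the product $\xi_1\cdots\xi_d$.

\begin{lem}\label{lem:main}
$\deg\big(c_{5d}(V_5)\cap[\Pmain]\big)=\Nred(X,d)$.
\end{lem}

\begin{proof}
The stack $V_1^{\oplus5}$ is integral, so $\Mo$ is dense in $\Pmain$ as well as in $\tM$. If $\Mo$ is empty, both sides vanish; assume it is not. By Theorem~\ref{thm:VZ} the ideal $\cI\cdot\OO_{\tM}$ is invertible, so $\tM\to\pP$ lifts to $\fB$. By Lemma~\ref{lem:linear}(1), the pullback of $V_5$ to $\tM$ is $\tilde\pi_*\tilde f^*\OO(5)$.

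Both $\tM$ and $\Pmain$ are proper and admit finite covers by schemes \cite[Th\'eor\`eme~16.6]{LMB}. Hence there is a normal proper variety $T$ with generically finite surjections to both, which agree on a dense open subset mapping to $\Mo$. The two surjections have the same degree. So it suffices to show that the two pullbacks of $V_5$ to $T$ are isomorphic. By Lemma~\ref{lem:linear}(1), these are the sheaves $\pi_{i*}f_i^*\OO(5)$ for two families of maps
\[
(\pi_i,f_i)\colon\cC_i\to T\times\PP^4,\qquad i=1,2,
\]
which are identified over a dense open subset of $T$.

Each $\cC_i$ is normal, being flat over a normal base with reduced fibres and smooth generic fibre. Let $\Gamma\subseteq\cC_1\times_T\cC_2$ be the closure of the graph of the identification. The projections $p_i\colon\Gamma\to\cC_i$ are proper and birational, so $p_{i*}\OO_\Gamma=\OO_{\cC_i}$. Also $f_1p_1=f_2p_2$. By the projection formula, both sheaves are the pushforward of $(f_1p_1)^*\OO(5)$ from $\Gamma$ to $T$.
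\end{proof}

\section{Splitting the class and proof of the Main Theorem}\label{sec:proof}

We now pull back the relation $[V_5]=[\tS_5]-[H_5]$ along $\w\colon\tP\to\tS_5$. Both terms are expressed by the same polynomial,
\[
g(x):=\sum_{i=0}^4q_1^{4-i}(q_1-x)^i=\frac{q_1^5-(q_1-x)^5}{x}=\left\{\frac{(1+q_1)^5}{1+x}\right\}_4,
\]
where the braces denote the homogeneous part of degree $4$.

\begin{lem}\label{lem:S}
$\w^![\tS_5]=[\Pmain]+g(\delta)\cap[\Pgst]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:linear}(3) and Proposition~\ref{prop:w}(2), the left-hand side is the restriction of $(s_1^!)^5[\fB]$ to $\tP$. We apply $s_1^!$ one factor at a time. For $j\geq0$ we claim that
\begin{align*}
s_1^![V_1^{\oplus j}]&=[V_1^{\oplus(j+1)}]+(q_1-\delta)^j\cap[H_1^{\oplus(j+1)}],\\
s_1^![H_1^{\oplus j}]&=q_1\cap[H_1^{\oplus(j+1)}].
\end{align*}
For the first line, take the flat pullback of Lemma~\ref{lem:linear}(3) along $V_1^{\oplus j}\to\fB$. This gives $[V_1^{\oplus(j+1)}]+[V_1^{\oplus j}|_\fD\oplus H_1]$. By Lemma~\ref{lem:linear}(2), the last bundle is a subbundle of $H_1^{\oplus(j+1)}$ with quotient $Q_1(-\fD)^{\oplus j}$. The second line is \ref{V3}, since over $\fD$ the morphism $s_1$ is smooth with obstruction bundle $Q_1$. Starting from $[\fB]$, five steps give $[V_1^{\oplus5}]+g(\delta)\cap[H_1^{\oplus5}]$.
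\end{proof}

\begin{lem}\label{lem:H}
$\w^![H_5]=g(q_5)\cap[\Pgst]$.
\end{lem}

\begin{proof}
We have $H_5=\tS_5\times_\fB\fD$, so the base change of $\w$ to $H_5$ is a morphism $h\colon\Pgst\to H_5$. Its source and target are smooth over $\fD$. Hence it is a local complete intersection morphism, with $\mathbb T_h=[H_1^{\oplus5}\to H_5]$. The definition of $K$ gives an exact sequence on $\Pgst$,
\[
H_1^{\oplus5}\to H_5\to\R^1\pi_*f^*K\to Q_1^{\oplus5}\to Q_5\to0.
\]
By the compatibility of the obstruction theories for $\Pgst\to H_5\to\fD$, the map $\mathcal H^1(\mathbb T_h)\to\R^1\pi_*f^*K$ is induced by the second arrow. So the excess bundle is $F=\ker(Q_1^{\oplus5}\to Q_5)$. It has rank $4$ and total Chern class $(1+q_1)^5/(1+q_5)$, so $c_4(F)=g(q_5)$. Now apply \ref{V3}.
\end{proof}

The difference quotient of $g$ is a polynomial, so we may define
\[
\alpha:=\frac{g(\delta)-g(q_5)}{q_5-\delta}\cap[\Pgst]\ \in\ A_{5d+1}(\Pgst).
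\]

\begin{prop}\label{prop:formula}
In $A_0(\tP)$ we have
\[
\w^!\,0_*[\fB]=c_{5d}(V_5)\cap[\Pmain]+c_{5d+1}(H_5)\cap\alpha.
\]
\end{prop}

\begin{proof}
The zero section of $\tS_5$ is the zero section of the vector bundle $V_5$. By Lemma~\ref{lem:linear}(3),
\[
0_*[\fB]=c_{5d}(V_5)\cap[V_5]=c_{5d}(V_5)\cap\big([\tS_5]-[H_5]\big).
\]
Apply $\w^!$, using \ref{V1} and the two lemmas above:
\[
\w^!\,0_*[\fB]=c_{5d}(V_5)\cap[\Pmain]+c_{5d}(V_5)\,(q_5-\delta)\cap\alpha.
\]
Finally, $c_{5d}(V_5)\,(q_5-\delta)=c_{5d+1}(H_5)$ on $\fD$, by Lemma~\ref{lem:linear}(2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take degrees in Proposition~\ref{prop:formula}.
\begin{itemize}[leftmargin=*]
\item The left-hand side has degree $\Ncusp(X,d)$. This follows from Proposition~\ref{prop:w}(1) and \ref{V1}, because $\fB\to\pP$ is projective and birational.
\item The first term on the right has degree $\Nred(X,d)$, by Lemma~\ref{lem:main}.
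\item The second term has degree $0$. Indeed $H_5$ is pulled back along the projective morphism $\Pgst\to P^{\mathrm{gst}}$, and Lemma~\ref{lem:vanishing} applies to the pushforward of $\alpha$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The following is a check on Proposition~\ref{prop:formula}; it is only sketched and is not part of the proof. The absence of elliptic tails was used only in Lemma~\ref{lem:vanishing}. For Kontsevich's space one more boundary term survives, coming from $\oM_{1,1}\times\oM_{0,1}(\PP^4,d)$. Let $\lambda$ be the Hodge class, and let $y$ and $\psi$ be the hyperplane and cotangent classes at the marking of the rational curve. Then $q_l=ly-\lambda$. Away from the strata with $k\geq2$, the normal bundle of $\fZ$ has Chern roots $-\lambda$ and $-\lambda-\psi$. The extra term is therefore
\[
\int_{[\oM_{1,1}]\times\vir{\oM_{0,1}(X,d)}}\frac{(1+y-\lambda)^5}{(1+5y-\lambda)(1-\lambda)(1-\lambda-\psi)}.
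\]
The part of the integrand of bidegree $(1,1)$ is $-\lambda\psi$. By the dilaton equation the integral is $\frac1{12}N_0(X,d)$, which is the correction term in the Li--Zinger formula \cite{LZ}.
\end{remark}

\end{document}
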